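\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\operatorname{\mathsf{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eqD}{\overset{\operatorname{D}}=}
\newcommand{\sign}{\operatorname{sign}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Optimal re-centering bounds via a supporting line\\ and a count of zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Pinelis's formula for the best constant $c_f$ in the inequality $\E f(X-\E X)\le c_f\E f(X)$. The definition of $c_f$ is rearranged into a pointwise inequality, so that no decomposition of the distribution of $X$ is needed. For $f=|\cdot|^p$, the same pointwise inequality identifies the extremal distributions, and the uniqueness of the extremal parameter is obtained by counting the terms of a sum of six powers. The theorem on power functions is recovered in full. An application to conditional re-centering is given.
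\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

Moment inequalities for sums usually require centered summands, whereas the available information may concern uncentered random variables (r.v.'s), such as truncated ones. One then wants to know how much a moment can grow when the mean is subtracted. For $p>1$, the triangle inequality in $L^p$ shows that
\begin{equation}\label{eq:p}
\E|X-\E X|^p\le C_p\E|X|^p
\end{equation}
holds with $2^p$ in place of $C_p$. This is wasteful: the best factor is $1$ for $p=2$ and $1.315\ldots$ for $p=3$.

The best factor $C_p$ was found by Franchetti \cite{franchetti}, in terms of the norm of a projection in $L^p[0,1]$. M\'ori \cite{mori} gave a much simpler proof, by representing a zero-mean distribution as a mixture of zero-mean distributions on at most two points. Lewicki and Skrzypek \cite{LS} gave another, through the spaces $\ell_p^n$. For these three papers we follow the account of Shargorodsky and Sharia \cite[Section~1]{SS}. Pinelis \cite{pinelis}, also using mixtures, found the best factor for a general moment function $f$ in place of $|\cdot|^p$. For the power functions he also determined all cases of equality and described the dependence of $C_p$ on $p$.

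Here we shall prove both theorems of \cite{pinelis}, with unchanged hypotheses and conclusions. The proofs in \cite{pinelis} have two main ingredients: the mixture representation, and a unimodality statement established through an identity and inequalities for hyperbolic functions. We replace the first by a comparison of two slopes, and obtain the second from Rolle's theorem.

\section{Summary and discussion}\label{summary}

Throughout, $X$ is a real-valued r.v.\ with $\E|X|<\infty$, and $f\colon\R\to[0,\infty)$ is a Borel function that vanishes at $0$ and nowhere else. Put
\begin{equation}\label{eq:cf}
c_f:=\sup_{a>0,\ b>0,\ t\in\R}\ \frac{af(b)+bf(-a)}{af(b-t)+bf(-a-t)}\in[1,\infty].
\end{equation}
We use the convention $\infty\cdot0=0$.

\begin{theorem}[{\cite[Theorem~2.1]{pinelis}}]\label{th:f}
For all $X$,
\begin{equation}\label{eq:f}
\E f(X-\E X)\le c_f\E f(X),
\end{equation}
and no factor smaller than $c_f$ has this property.
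\end{theorem}

The proofs are collected in Section~\ref{proofs}. That of Theorem~\ref{th:f} consists in observing that, if $c_f<\infty$, then for each $m\in\R$ there is a $k\in\R$ such that
\begin{equation}\label{eq:line}
f(y)+ky\le c_ff(y+m)\quad\text{for all }y\in\R.
\end{equation}

Turning to the power functions, for $p\in(1,\infty)$ write
\[
C_p:=c_{|\cdot|^p},\qquad r:=p-1,\qquad s:=1/r,
\]
and for $b\in[0,1]$ let
\begin{equation}\label{eq:R}
R(p,b):=\big(b^r+(1-b)^r\big)\big(b^s+(1-b)^s\big)^r,
\qquad t_b:=b-\frac{b^s}{b^s+(1-b)^s}.
\end{equation}
Thus $R(p,b)=R(p,1-b)$, $R(p,0)=R(p,\frac12)=1$, and $R(2,b)=1$. For positive $a$ and $b$, denote by $X_{a,b}$ a r.v.\ equal to $b$ with probability $\frac a{a+b}$ and to $-a$ with probability $\frac b{a+b}$. Its distribution is the only zero-mean one on $\{-a,b\}$.

\begin{proposition}[{\cite[Proposition~2.2]{pinelis}}]\label{prop:R}
For each $p\ne2$ there is a point $b_p\in(0,\frac12)$ such that the derivative $\partial_bR(p,b)$ is positive for $0<b<b_p$ and negative for $b_p<b<\frac12$. In particular, $R(p,\cdot)$ attains its maximum on $[0,\frac12]$ at $b_p$ only.
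\end{proposition}

Any assertion below that involves $b_p$ refers to $p\ne2$. The symbol $\eqD$ means equality in distribution.

\begin{theorem}[{\cite[Theorem~2.3]{pinelis}}]\label{th:p}\
\begin{enumerate}[(i)]
\item The best factor in \eqref{eq:p} is
\[
C_p=\max_{0\le b\le1}R(p,b)=\max_{0<b<1/2}R(p,b)=R(p,b_p);
\]
in particular, $C_2=1$.
\item The two sides of \eqref{eq:p} are equal in exactly the following cases:
\begin{enumerate}[(a)]
\item $\E|X|^p=\infty$;
\item $p=2$, $\E X^2<\infty$, and $\E X=0$;
\item $p\ne2$ and $X\eqD\lambda(X_{1-b_p,b_p}-t_{b_p})$ for a real $\lambda$.
\end{enumerate}
\item If $\frac1p+\frac1q=1$, then $C_p^{1/\sqrt{p-1}}=C_q^{1/\sqrt{q-1}}$ and $b_p=b_q$.
\item $C_p\sim2^p/\sqrt{8ep}$ as $p\to\infty$.
\item The function $p\mapsto C_p$ is strictly log-convex, and so continuous, on $(1,\infty)$. It decreases from $2$ to $1$ on $(1,2]$ and increases from $1$ to $\infty$ on $[2,\infty)$.
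\item For rational $p$, the numbers $C_p$, $b_p$, and $t_{b_p}$ are algebraic. For instance,
\[
C_3=\frac{17+7\sqrt7}{27},\quad
b_3=\frac12-\frac{\sqrt{1+2\sqrt7}}6,\quad
t_{b_3}=-\frac13\sqrt{\frac{13\sqrt7-34}2}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The mixture representation has an elementary proof, attributed to Chung \cite[Lemma~14.4]{kallenberg}. Even with that proof, one has to construct a measure on pairs of points, account for an atom at $0$, and verify the representation by a double integration. The cases of equality then have to be extracted from statements that hold almost everywhere for the mixing measure. Here, \eqref{eq:line} takes one infimum, \eqref{eq:f} is its expectation, and an extremal $X-\E X$ must take its values where \eqref{eq:line} is an equality.

As for Proposition~\ref{prop:R}, in \cite{pinelis} one reduces to $p<2$, differentiates a suitably normalized logarithmic derivative of $R$, rewrites the result as a sum of two combinations of hyperbolic sines, and finds the sign of each by a further differentiation. Here only the first derivative is computed, and nothing has to be estimated.
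\end{remark}

\begin{remark}
Both of our tools are classical, and only their use for these theorems is offered as new. The comparison of slopes is the one-dimensional extension step of the Hahn--Banach theorem. It is also the simplest case of duality in moment problems; see Kemperman \cite{kemperman} and, for a recent use of linear majorants under a constraint on the mean, Clerico \cite{clerico}. The count of zeros is a weak form of the Descartes--Laguerre rule of signs \cite{laguerre}. The two-point calculation \eqref{eq:two} below is the one in \cite{mori,pinelis}. The variable $x=b/(1-b)$ and the outline of the proofs of parts (iii)--(v) of Theorem~\ref{th:p} come from \cite{pinelis}. None of the cited results is assumed in the proofs.
\end{remark}

\section{Application: conditional re-centering}\label{appl}

The Rosenthal-type concentration inequalities of \cite{pinelis} use \eqref{eq:p} conditionally, to bound martingale differences. A pointwise inequality gives the conditional version directly, since a r.v.\ may be substituted for $m$.

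\begin{corollary}\label{cor}
Let $p\in(1,\infty)$ and $\E|X|^p<\infty$, and let $\E_\G$ be the conditional expectation given a sub-$\sigma$-algebra $\G$. Then, almost surely (a.s.),
\[
\E_\G|X-\E_\G X|^p\le C_p\E_\G|X|^p.
\]
\end{corollary}

The resulting bound $\E|X-\E_\G X|^p\le C_p\E|X|^p$ was proved in \cite[Theorem~2.1]{SS} by approximating $\E_\G X$ with countably-valued r.v.'s. Our derivation needs neither approximation nor regular conditional distributions.

\section{Proofs}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{th:f}]
Suppose that $c_f<\infty$. Let $m:=\E X$ and $g(y):=c_ff(y+m)-f(y)$. By \eqref{eq:cf} with $t=-m$, one has $ag(b)+bg(-a)\ge0$, that is,
\[
\frac{g(-a)}{-a}\le\frac{g(b)}b\quad\text{for all }a>0\text{ and }b>0.
\]
So $k:=\inf_{b>0}g(b)/b$ is a real number lying between the two sides, whence $g(y)\ge ky$ for all $y\ne0$. Also, $g(0)=c_ff(m)\ge0$. This proves \eqref{eq:line}. Put $y=X-m$ there and take expectations to get \eqref{eq:f}.

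If $c_f=\infty$, then \eqref{eq:f} is trivial, because $\E f(X)=0$ forces $X=0$ a.s. In either case $c_f$ cannot be decreased, since the ratio in \eqref{eq:cf} equals $\E f(X-\E X)/\E f(X)$ for $X=X_{a,b}-t$.
\end{proof}

The next two proofs use the following calculation. For $b\in(0,1)$, the function
\[
M(t):=\E|X_{1-b,b}-t|^p=(1-b)|b-t|^p+b|1-b+t|^p
\]
is positive and strictly convex. With $S:=b^s+(1-b)^s$, one has $b-t_b=b^s/S$ and $1-b+t_b=(1-b)^s/S$. Hence
\[
M'(t_b)=0,\qquad M(t_b)=\frac{b(1-b)}{S^r},\qquad M(0)=b(1-b)\big(b^r+(1-b)^r\big),
\]
and so, for all $t\in\R$,
\begin{equation}\label{eq:two}
\frac{\E|X_{1-b,b}|^p}{\E|X_{1-b,b}-t|^p}\le R(p,b),
\quad\text{with equality if and only if }t=t_b.
\end{equation}
The equation $t_b=0$ means that $\frac b{1-b}=(\frac b{1-b})^s$. Therefore, taking $t=0$ in \eqref{eq:two}, we see that
\begin{equation}\label{eq:>1}
t_b\ne0\quad\text{and}\quad R(p,b)>1\qquad\text{if }p\ne2\text{ and }0<b<\tfrac12.
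\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:R}]
Zeros are counted with multiplicity. A sum of $n\ge1$ terms $c_ix^{\alpha_i}$, with nonzero real coefficients and distinct real exponents, has at most $n-1$ zeros in $(0,\infty)$. This follows by induction: dividing by one of the powers and differentiating removes one term and, by Rolle's theorem, reduces the number of zeros by at most one.

In terms of $x:=b/(1-b)$, one has $R(p,b)=(1+x^r)(1+x^s)^r(1+x)^{-p}$. So $\partial_bR(p,b)$ has the sign of
\begin{equation}\label{eq:D}
D(x):=x\,\partial_x\ln R=\frac{rx^r}{1+x^r}+\frac{x^s}{1+x^s}-\frac{px}{1+x}.
\end{equation}
Multiplying by the three denominators and using $p=r+1$, we get
\begin{equation}\label{eq:six}
rx^r+x^s-px+px^{r+s}-x^{1+r}-rx^{1+s}.
\end{equation}
This sum has six terms, and it is not identically zero, since $R(p,\cdot)$ is not constant by \eqref{eq:>1}. Thus $D$ has at most five zeros in $(0,\infty)$. As $D(1/x)=-D(x)$, at most two of them lie in $(0,1)$.

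By \eqref{eq:>1}, $R(p,\cdot)$ is greater on $(0,\frac12)$ than at the endpoints, where it equals $1$. Hence $D$, having finitely many zeros, is positive just to the right of $0$ and negative just to the left of $1$. The number of its zeros in $(0,1)$ is therefore odd, and so it is one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:p}]\

\noindent\textbf{(i)}\quad
By homogeneity, one may assume that $a+b=1$ in \eqref{eq:cf}. Then \eqref{eq:two} gives $C_p=\sup_{0<b<1}R(p,b)$. The rest follows from Theorem~\ref{th:f}, Proposition~\ref{prop:R}, and the identities listed after \eqref{eq:R}.

\medskip\noindent\textbf{(ii)}\quad
In case (a), both sides of \eqref{eq:p} are infinite. Let now $\E|X|^p<\infty$. The case $p=2$ is settled by the identity $\E(X-\E X)^2=\E X^2-(\E X)^2$, so let $p\ne2$. Then (c) implies equality, by \eqref{eq:two} and part (i).

Conversely, assume equality in \eqref{eq:p}. If $X$ is a.s.\ constant, then the constant is $0$, and (c) holds with $\lambda=0$. Otherwise, let $m:=\E X$, and let $K$ be the set of all $y$ for which \eqref{eq:line}, with $f=|\cdot|^p$, is an equality. Then $X-m\in K$ a.s., so that $K$ contains points of both signs.

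Take any two points of $K$ of opposite signs. The zero-mean distribution on them is that of $\lambda X_{1-b,b}$ for some $\lambda\ne0$ and $b\in(0,\frac12]$. Averaging the equality in \eqref{eq:line} over this distribution gives
\[
\E|X_{1-b,b}|^p=C_p\E|X_{1-b,b}+m/\lambda|^p.
\]
By \eqref{eq:two}, part (i), and Proposition~\ref{prop:R}, this forces $b=b_p$ and $m=-\lambda t_{b_p}$. Since $t_{b_p}\ne0$, the number $\lambda$ is determined by $m$, and hence so is the chosen pair of points. Moreover, $m\ne0$, whence $0\notin K$. Thus $K$ consists of this pair alone, and $X-m\eqD\lambda X_{1-b_p,b_p}$, which is (c).

\medskip\noindent\textbf{(iii)}\quad
Since $q-1=s$, \eqref{eq:R} gives $R(p,b)=R(q,b)^r$. So $b_p=b_q$ and $C_p=C_q^r$. Raise the last equality to the power $1/\sqrt r$.

\medskip\noindent\textbf{(iv)}\quad
Fix $\kappa>0$, take $b=\kappa/p$, and let $p\to\infty$. The three fractions in \eqref{eq:D} tend to $0$, $\frac12$, and $\kappa$, so that $D(x)\to\frac12-\kappa$. By Proposition~\ref{prop:R}, it follows that $pb_p\to\frac12$. Now take $b=b_p$ and the corresponding $x$, and write
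\[
C_p=\big(b^r+(1-b)^r\big)\cdot2^r\sqrt{b(1-b)}\cdot\Big(\cosh\frac{\ln x}{2r}\Big)^r.
\]
The first factor tends to $e^{-1/2}$, and the second is asymptotic to $2^p/\sqrt{8p}$. The third lies between $1$ and $\exp\frac{\ln^2x}{8r}$, and so tends to $1$.

\medskip\noindent\textbf{(v)}\quad
Fix $b\in(0,\frac12)$ and let $\psi(r):=\ln(b^r+(1-b)^r)$. Then $\psi''(r)=x^r(1+x^r)^{-2}\ln^2x>0$ and $\ln R(p,b)=\psi(r)+r\psi(1/r)$, whence
\[
\partial_p^2\ln R(p,b)=\psi''(r)+r^{-3}\psi''(1/r)>0.
\]
By part (i), $\ln C_p$ is a maximum of strictly convex functions, attained for each $p$. So it is strictly convex. The monotonicity follows because $C_p\ge1=C_2$. Finally, by parts (iii) and (iv), $C_p\to\infty$ as $p\to\infty$ and $C_p=C_q^{1/(q-1)}\to2$ as $p\downarrow1$.

\medskip\noindent\textbf{(vi)}\quad
For rational $p\ne2$ and a suitable positive integer $N$, the sum \eqref{eq:six} is a nonzero polynomial in $x^{1/N}$ with rational coefficients. It vanishes at $x=b_p/(1-b_p)$. Hence $b_p$ is algebraic, and by \eqref{eq:R} so are $C_p$ and $t_{b_p}$. For $p=3$ and $b\in[0,\frac12]$, put $v:=2\sqrt{b(1-b)}\in[0,1]$. Then
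\[
R(3,b)=\Big(1-\frac{v^2}2\Big)(1+v),\qquad
b=\frac{1-\sqrt{1-v^2}}2,\qquad
t_b=-\frac v2\sqrt{\frac{1-v}{1+v}}.
\]
The cubic has derivative $1-v-\frac32v^2$, so its maximum on $[0,1]$ is at $v=(\sqrt7-1)/3$. Substituting this value gives the three stated numbers.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $k$ be as in \eqref{eq:line} for $f=|\cdot|^p$ and $m=1$. For any real $\mu\ne0$, replace $y$ by $y/\mu$ there and multiply by $|\mu|^p$ to get
\[
|y|^p+k|\mu|^{p-1}(\sign\mu)\,y\le C_p|y+\mu|^p.
\]
This holds for $\mu=0$ too, since $C_p\ge1$. Put $\mu=\E_\G X$ and $y=X-\E_\G X$, and apply $\E_\G$. The second term on the left is integrable by H\"older's inequality, and its conditional expectation is $0$.
\end{proof}

\end{document}
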